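\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\J}{J_\infty}
\newcommand{\Slo}{\mathscr{S}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Zent}{\mathcal{Z}}
\newcommand{\Pc}{\mathscr{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\title[Singular supports and vertex Poisson centers]{Singular supports and vertex Poisson centers: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Arakawa and Moreau. The first identifies the reduced singular support of a quasi-lisse vertex algebra with the arc space of its associated variety. The second computes the vertex Poisson center of the arc algebra of a Slodowy slice and asserts that the algebra is free over it. Both identifications follow from one formula, which writes partial derivatives in terms of chiral Hamiltonian vector fields. Freeness follows from an interpolation argument in the cotangent bundle of a flag variety. Neither rational singularities nor Musta\c{t}\u{a}'s theorem are needed.
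\end{abstract}

\maketitle

\section{Introduction}

Li's filtration turns a vertex algebra $V$ into a vertex Poisson algebra $\gr V$, which is a quotient of the ring of functions on the arc space of a Poisson scheme \cite{Li,Ara}. Questions about $V$ thus lead to questions about the ideals and the center of such a ring. To study them, Arakawa and Moreau \cite{AM} introduced {\em chiral symplectic cores}, modelled on the symplectic cores of Brown and Gordon \cite{BG}. They obtained two main results, and this note proves both in full by a shorter route.

The first, \cite[Theorem 9.2]{AM}, concerns a {\em quasi-lisse} vertex algebra $V$, that is, one whose associated variety $X_V$ has finitely many symplectic leaves. It says that $\Specm\gr V$ is the whole arc space $\J X_V$, and that each irreducible component is the closure of a chiral symplectic core (Theorem~\ref{Th:quasi-lisse} below). The original proof passes through a rank stratification, a theory of cores in finite jet schemes, and leaves built from analytic flows.

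The second, \cite[Theorem 11.1]{AM}, concerns a Slodowy slice $\Slo_f$ in a simple Lie algebra $\g$ with adjoint group $G$. It says that the vertex Poisson center of $\C[\J\Slo_f]$ is $\C[\J\g]^{\J G}$, and that $\C[\J\Slo_f]$ is free over it (Theorem~\ref{Th:main} below). This is what is used in \cite[\S12]{AM} to compute the center of the W-algebras at the critical level. Its original proof needs the theory just mentioned, the irreducibility of the fibers of the adjoint quotient of $\Slo_f$ \cite{Pre}, the rationality of the singularities of the zero fiber, and Musta\c{t}\u{a}'s theorem \cite{Mus}, which rests on motivic integration.

We replace all of this by two lemmas. Lemma~\ref{Lem:key} expresses the partial derivatives along the symplectic directions of an arc space through the operators $a_{(k)}$. A chiral Poisson ideal is then closed under differentiation on the symplectic locus, and Taylor's formula gives the first theorem. The same lemma, applied at a {\em single} regular nilpotent point of $\Slo_f$, determines the center. Lemma~\ref{Lem:nilpotent} bounds the dimension of the variety of nilpotent polynomials in $\g[t]$ of given degree, and freeness follows by counting equations. We quote only foundational facts on arc spaces and the Li filtration, and classical facts on nilpotent orbits and slices; each is stated before it is used. The irreducibility and reducedness of the fibers of $\J\Slo_f\to\J(\g/\!/G)$, an intermediate step in \cite{AM}, is not needed and is not reproved.

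Both lemmas have antecedents. Lemma~\ref{Lem:key} inverts the block triangular matrix whose rank is computed in \cite[Lemma 5.1]{AM}. Lemma~\ref{Lem:nilpotent} is a stack-free version, on $\mathbb{P}^1$, of the isotropy of the global nilpotent cone, due to Laumon \cite{Lau} and Faltings \cite{Fal}; see \cite{BKV} for the parahoric case. Its proof adapts that of Ginzburg \cite{Gin}. In degree one it gives the dimension of the nilpotent bicone, found by Charbonnel and Moreau \cite{ChM} using motivic integration. The dimension of the jet schemes of the nilpotent cone, and freeness for $\g$ itself, were deduced from Musta\c{t}\u{a}'s theorem by Eisenbud and Frenkel \cite{EF}. That dimension is also obtained by Bouthier, Kazhdan and Varshavsky \cite[\S3.4]{BoKV}. As we recall it, their argument is a global one going back to Drinfeld, and we claim no novelty for the idea of bounding jets by means of the global nilpotent cone.

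\subsection*{Notations}
We work over $\C$, and closures are Zariski closures. A {\em Casimir} of a Poisson algebra is an element of its Poisson center. Results of \cite{AM} are numbered as in the arXiv version.

\section{Jet schemes and arc spaces}\label{sec:arc}

We refer to \cite{EM} for this section. Let $X=\Spec R$ be an affine scheme of finite type, with jet schemes $J_nX=\Spec J_nR$ and arc space $\J X=\Spec\J R$. The algebra $\J R=\varinjlim J_nR$ has a derivation $T$ and is generated by the elements
$$a^{[n]}:=\frac{1}{n!}T^na,\qquad a\in R,\ n\ge0.$$
The value of $a^{[n]}$ on an arc $\gamma$ is the coefficient of $t^n$ in $a(\gamma(t))$. We set $a^{[n]}=0$ for $n<0$. The Leibniz rule reads
\begin{equation}\label{eq:Leibniz}
(ab)^{[n]}=\sum_{k=0}^n a^{[k]}b^{[n-k]}.
\end{equation}
The Nullstellensatz holds for countably generated $\C$-algebras, so as a topological space we identify $\J X$ with $\Specm\J R$, the set of arcs $\Spec\C[[t]]\to X$. This space depends only on $X_{\rm red}$. As $\C[[t]]$ is a domain, every arc lies in an irreducible component of $X$. If $U\subset X$ is open, then $\J U$ is the open set of arcs with origin in $U$.

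\begin{Th}[Kolchin \cite{Kol}]\label{Th:Kolchin}
If $X$ is irreducible, so is $\J X$.
\end{Th}

If a morphism is smooth of relative dimension $d$, the induced morphism of $n$-th jet schemes is smooth of relative dimension $(n+1)d$.

Let $U=\Spec S$ be smooth and irreducible, with {\em \'etale coordinates} $y_1,\dots,y_r\in S$; this means that the $dy_j$ form a basis of $\Omega^1_S$. Then $J_nS$ is the polynomial ring over $S$ in the $y_j^{[k]}$, $1\le k\le n$. So $J_nU$ is smooth and irreducible, with \'etale coordinates $y_j^{[k]}$, $0\le k\le n$. The partial derivatives in these coordinates act on $\J S$, and any derivation $D$ of $\J S$ satisfies the chain rule
\begin{equation}\label{eq:chain}
DF=\sum_{j,k}D(y_j^{[k]})\,\frac{\partial F}{\partial y_j^{[k]}},\qquad F\in\J S.
\end{equation}

\section{Vertex Poisson algebras and chiral Hamiltonian vector fields}\label{sec:PVA}

A vertex Poisson algebra is a commutative algebra $A$ with a derivation $T$ and derivations $a_{(k)}$, for $a\in A$ and $k\ge0$, subject to the axioms recalled in \cite[\S4]{AM}. We will use two of them: $(Ta)_{(k)}=-k\,a_{(k-1)}$, and skew-symmetry. The latter gives the second equality in the definition of the {\em vertex Poisson center},
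$$\Zent(A):=\{z\mid z_{(k)}=0\text{ for all }k\}=\{z\mid a_{(k)}z=0\text{ for all }a,k\}.$$
The two descriptions show that $\Zent(A)$ is a $T$-stable subalgebra.

\begin{Def}[\cite{AM}]
An ideal of $A$ is {\em chiral Poisson} if it is stable under all the $a_{(k)}$. For $x\in\Specm A$, let $\Pc(x)$ be the largest chiral Poisson ideal contained in the maximal ideal $\m_x$. The {\em chiral symplectic cores} are the fibers of the map $x\mapsto\Pc(x)$.
\end{Def}

If $R$ is a Poisson algebra, then $\J R$ has a unique vertex Poisson structure such that
\begin{equation}\label{eq:bracket}
a_{(k)}\,b^{[n]}=\{a,b\}^{[n-k]},\qquad a,b\in R,
\end{equation}
and this structure is functorial in $R$ \cite[Proposition 2.3.1]{Ara}. In particular, if $p\in R$ is a Casimir, then $p_{(k)}=0$ for all $k$, and all the $p^{[n]}$ lie in $\Zent(\J R)$.

\begin{Lem}\label{Lem:key}
Let $U=\Spec S$ be a smooth irreducible Poisson variety with \'etale coordinates $p_1,\dots,p_\ell,q_1,\dots,q_s$. Suppose that the $p_i$ are Casimirs, and that the matrix $\omega=(\{q_i,q_j\})$ has an inverse $\eta$ with entries in $S$. Then for all $F\in\J S$,
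$$\frac{\partial F}{\partial q_j^{[n]}}=\sum_{i=1}^s\sum_{k\ge n}\eta_{ji}^{[k-n]}\,(q_i)_{(k)}F,$$
and only finitely many terms of the sum are nonzero.
\end{Lem}

\begin{proof}
By \eqref{eq:chain} and \eqref{eq:bracket},
$$(q_i)_{(k)}F=\sum_{l=1}^s\sum_{m\ge k}\omega_{il}^{[m-k]}\frac{\partial F}{\partial q_l^{[m]}},$$
which vanishes for large $k$. Substitute this in the right-hand side. By \eqref{eq:Leibniz}, the coefficient of $\partial F/\partial q_l^{[m]}$ is $(\eta\omega)_{jl}^{[m-n]}=\delta_{jl}\delta_{mn}$.
\end{proof}

\section{Applications to quasi-lisse vertex algebras}\label{sec:quasi-lisse}

Symplectic leaves are understood as in \cite{BG}. All we need to know is that the leaves meeting the smooth locus are the usual leaves of that complex Poisson manifold.

\begin{Pro}\label{Pro:core}
Let $R$ be a finitely generated Poisson algebra such that $X=\Specm R$ has finitely many symplectic leaves. Let $Y$ be an irreducible component of $X$, and $I_Y\subset\J R$ the ideal of functions vanishing on $\J Y$. There is a nonempty open subset $U\subset Y$ such that $\Pc(\gamma)=I_Y$ for all $\gamma\in\J U$.
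\end{Pro}

\begin{proof}
The manifold $Y\cap X_{\rm reg}$ is a finite union of leaves. One of them must have dimension $s=\dim Y$, so the bracket is nondegenerate at some point of $Y\cap X_{\rm reg}$. Choose $q_1,\dots,q_s\in R$ whose differentials form a basis of the cotangent space at this point. On a small principal open neighborhood $U=\Spec S\subset Y\cap X_{\rm reg}$, they satisfy the hypotheses of Lemma~\ref{Lem:key} with $\ell=0$. Here $S$ is a localization of the Poisson algebra $R_{\rm red}$.

Restriction $\rho\colon\J R\to\J S$ is a homomorphism of vertex Poisson algebras. Its kernel is $I_Y$, because $\J S$ is reduced and $\J U$ is dense in $\J Y$ by Theorem~\ref{Th:Kolchin}. Thus $I_Y$ is chiral Poisson, and $I_Y\subset\Pc(\gamma)$ for $\gamma\in\J U$.

Conversely, let $K$ be the ideal of $\J S$ generated by $\rho(\Pc(\gamma))$. It vanishes at $\gamma$ and is stable under the $(q_i)_{(k)}$. By Lemma~\ref{Lem:key} it is stable under all partial derivatives. So every $F\in K$ has zero Taylor series at $\gamma$. Since $F$ is a function on one of the smooth irreducible varieties $J_nU$, we get $F=0$. Hence $\Pc(\gamma)\subset\ker\rho=I_Y$.
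\end{proof}

Let $V$ be a vertex algebra with Li filtration $(F^pV)_{p\ge0}$. Then $\gr V=\bigoplus_pF^pV/F^{p+1}V$ is a vertex Poisson algebra in which $T$ has degree one. Its degree zero part is Zhu's Poisson algebra $R_V$, which we assume to be finitely generated. By \cite[Lemma 4.2]{Li} and \cite[Proposition 2.5.1]{Ara}, the inclusion of $R_V$ extends to a surjective homomorphism of vertex Poisson algebras $\J R_V\to\gr V$. With $X_V:=\Specm R_V$, we therefore have a closed embedding
$$SS(V):=\Specm\gr V\subset\J X_V.$$

\begin{Th}\label{Th:quasi-lisse}
If $V$ is quasi-lisse, then $SS(V)=\J X_V$ as topological spaces. Its irreducible components are the sets $\J Y$, for $Y$ an irreducible component of $X_V$, and each of them is the closure of a chiral symplectic core of $\gr V$.
\end{Th}

\begin{proof}
Let $I$ be the kernel of $\J R_V\to\gr V$; it is chiral Poisson. The composite of this map with the projection $\gr V\to R_V$ is the identity on $R_V$ and kills $a^{[n]}$ for $n>0$. It is thus the restriction to constant arcs, and so $I$ vanishes on all constant arcs.

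Take $Y$ and $U$ as in Proposition~\ref{Pro:core}, and a constant arc $\gamma$ in $U$. Then $I\subset\Pc(\gamma)=I_Y$, that is, $\J Y\subset SS(V)$. The sets $\J Y$ cover $\J X_V$, whence $SS(V)=\J X_V$. They are closed and irreducible, and their constant arcs show that none contains another. So they are the irreducible components.

The chiral Poisson ideals of $\gr V$ correspond to those of $\J R_V$ containing $I$. Computed in $\gr V$, the ideal $\Pc(\gamma)$ is therefore $I_Y/I$ for every $\gamma\in\J U$. Hence $\J U$ lies in a single core, on which $I_Y$ vanishes. This core lies between $\J U$ and its closure $\J Y$.
\end{proof}

\section{Nilpotent polynomials and jets of Slodowy slices}\label{sec:slices}

Let $\g$ be a simple Lie algebra of rank $\ell$ with $\nu$ positive roots, so that $\dim\g=2\nu+\ell$. Let $G$ be its adjoint group and $\Nil$ its nilpotent cone, and identify $\g^*$ with $\g$ by the Killing form. Fix homogeneous generators $p_1,\dots,p_\ell$ of $\C[\g]^G$, of degrees $d_1,\dots,d_\ell$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, and set $\Slo_f=f+\g^e$ and $r=\dim\g^e$. We allow the zero triple, for which $\Slo_0=\g$. The following facts are classical.

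\begin{enumerate}
\item[(F1)] \cite{Kos} The cone $\Nil$ is the zero set of the $p_i$, and $\sum_i(d_i-1)=\nu$. It consists of finitely many orbits, and the regular nilpotent orbit is dense in it. The $dp_i$ are linearly independent at regular elements.
\item[(F2)] \cite[\S3.8]{CM} For $u\in\Nil$, the Jacobson--Morozov parabolic subgroup $P$ of $u$ contains the stabilizer of $u$, and $u$ lies in the nilradical $(\operatorname{Lie}P)^\perp$. (For $u=0$, take $P=G$.)
\item[(F3)] \cite[\S7.4]{Slo} The action map $\mu\colon G\times\Slo_f\to\g$ is smooth. Equivalently, $\g=[\g,y]+\g^e$ for all $y\in\Slo_f$.
\item[(F4)] \cite[\S3]{GG} The symplectic leaves of the Poisson variety $\Slo_f$ are the connected components of its intersections with adjoint orbits.
\end{enumerate}

Let $c\in\C^*$ act by $c^{2+j}$ on the $j$-eigenspace of $\operatorname{ad}h$. This action fixes $f$ and has positive weights on $\g^e$. It makes $\C[\Slo_f]$ a polynomial ring in $r$ variables of positive degree, in which the restriction of $p_i$ is homogeneous of degree $2d_i$. We denote this restriction again by $p_i$. We grade $\C[J_n\Slo_f]$ and $\C[\J\Slo_f]$ by $\deg a^{[k]}=\deg a$.

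Identify $J_n\g$ with the space of polynomials $x\in\g[t]$ of degree at most $n$, and set
$$\Lambda_n:=\{x\in J_n\g\mid x(t)\in\Nil\text{ for all }t\in\C\}.$$

\begin{Lem}\label{Lem:nilpotent}
We have $\dim\Lambda_n\le(n+2)\nu$.
\end{Lem}

\begin{proof}
Let $\Lambda$ be the smooth locus of an irreducible component of the variety $\Lambda_n$. By (F1), the map $(x,t)\mapsto x(t)$ sends a dense open subset of $\Lambda\times\C$ into a single orbit $G.u$. Let $P$ be as in (F2). Composing with $G.u\to G/P$, $g.u\mapsto gP$, we get a rational map
$$\beta\colon\Lambda\times\mathbb{P}^1\dashrightarrow G/P.$$
The source is smooth and the target is projective, so $\beta$ is defined outside a closed subset of codimension at least two. The projection of this subset to $\Lambda$ is a proper closed subset. After removing it from $\Lambda$, we may assume that $\beta$ is a morphism.

View $T^*(G/P)$ as the subbundle of $G/P\times\g$ with fiber $g.(\operatorname{Lie}P)^\perp$ at $gP$. By (F2), the pair
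$$\varphi_t(x):=(\beta(x,t),x(t))$$
lies in $T^*(G/P)$ for generic $(x,t)$, hence for all $(x,t)\in\Lambda\times\C$. Let $\lambda$ be the Liouville form of $T^*(G/P)$. For fixed $x\in\Lambda$ and $v\in T_x\Lambda$,
$$(\varphi_t^*\lambda)(v)=\big\langle x(t),\,d\beta_{(x,t)}(v,0)\big\rangle.$$
This is a regular function of $t\in\C$. Both $t^{-n}x(t)$ and $d\beta_{(x,t)}(v,0)$ are regular at $t=\infty$, so it is a polynomial of degree at most $n$. Its $(n+1)$-st finite difference therefore vanishes:
$$\sum_{k=0}^{n+1}c_k\,\varphi_k^*\lambda=0,\qquad c_k=(-1)^k\binom{n+1}{k}.$$
No $c_k$ is zero, so $\Omega=\sum_kc_k\operatorname{pr}_k^*d\lambda$ is a symplectic form on $T^*(G/P)^{n+2}$. We have just shown that the map $\Phi=(\varphi_0,\dots,\varphi_{n+1})$ satisfies $\Phi^*\Omega=0$. Moreover $\Phi$ is an immersion, since the linear map $x\mapsto(x(0),\dots,x(n+1))$ is injective. Hence $\dim\Lambda\le(n+2)\dim G/P\le(n+2)\nu$.
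\end{proof}

\begin{Pro}\label{Pro:regular}
The elements $p_i^{[k]}$, for $1\le i\le\ell$ and $0\le k\le n$, form a regular sequence in $\C[J_n\Slo_f]$.
\end{Pro}

\begin{proof}
Let $Z\subset J_n\g$ and $Z_f\subset J_n\Slo_f$ be the zero sets of these elements. The cone $Z$ is defined by the coefficients of $t^0,\dots,t^n$ in the polynomials $p_i(x(t))$, which have degree at most $nd_i$. The remaining coefficients cut out $\Lambda_n$ in $Z$. They are homogeneous of positive degree in $x$, and there are $\sum_in(d_i-1)=n\nu$ of them. So Lemma~\ref{Lem:nilpotent} gives
$$\dim Z\le\dim\Lambda_n+n\nu\le2(n+1)\nu.$$
By (F3), $J_n\mu$ is smooth of relative dimension $(n+1)r$. It maps $J_nG\times Z_f$ into $Z$, so
$$\dim Z_f\le\dim Z+(n+1)r-(n+1)\dim\g\le(n+1)(r-\ell).$$
Thus we have $(n+1)\ell$ homogeneous elements of positive degree in a positively graded polynomial ring, whose zero set has codimension at least $(n+1)\ell$. They form a regular sequence.
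\end{proof}

\section{Vertex Poisson center of the arc space of a Slodowy slice}\label{sec:main}

Let $\psi_f\colon\Slo_f\to\g/\!/G$ be the adjoint quotient map. Set $A=\C[\J\Slo_f]$, and let $B\subset A$ be the subalgebra generated by all the $p_i^{[k]}$. By (F4) the $p_i$ are Casimirs, so $B\subset\Zent(A)$.

\begin{Th}\label{Th:main}
The map $(\J\psi_f)^*$, that is, restriction to $\J\Slo_f$, is an isomorphism of vertex Poisson algebras
$$\C[\J\g]^{\J G}\stackrel{\sim}{\longrightarrow}\Zent(\C[\J\Slo_f]).$$
Furthermore, $\C[\J\Slo_f]$ is a free module over $\Zent(\C[\J\Slo_f])$.
\end{Th}

We first determine the center.

\begin{Pro}\label{Pro:center}
The $p_i^{[k]}$ are algebraically independent in $A$. If $z\in A$ satisfies $a_{(k)}z=0$ for all affine functions $a$ on $\Slo_f$ and all $k\ge0$, then $z\in B$. In particular, $\Zent(A)=B$.
\end{Pro}

\begin{proof}
The image of $\mu$ is open and contains $f\in\Nil$. By (F1) it meets the regular nilpotent orbit, so $\Slo_f$ contains a regular nilpotent element $y$. At $y$ the $dp_i$ are independent on $\g$ and vanish on $[\g,y]$. By (F3) they are independent on $\g^e$. Complete the $p_i$ to a system of \'etale coordinates near $y$ by affine functions $q_1,\dots,q_{r-\ell}$ vanishing at $y$.

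The orbit $G.y$ has codimension $\ell$ and is transverse to $\Slo_f$. By (F4), the bracket has rank $r-\ell$ at $y$. Since the $p_i$ are Casimirs, the matrix $(\{q_i,q_j\})$ is invertible at $y$. So Lemma~\ref{Lem:key} applies on an affine neighborhood of $y$.

The coordinates $p_i^{[k]},q_j^{[k]}$ all vanish on the constant jet at $y$. Taylor expansion at that jet gives an embedding
$$\C[J_n\Slo_f]\hookrightarrow\C[[\,p_i^{[k]},q_j^{[k]}\;;\;k\le n\,]].$$
This proves the algebraic independence. Let $z$ be as in the statement, and choose $n$ with $z\in\C[J_n\Slo_f]$. By Lemma~\ref{Lem:key}, all the $\partial z/\partial q_j^{[k]}$ vanish. Hence $z$ is a power series in the $p_i^{[k]}$ alone.

Let $E$ be the derivation of $\C[J_n\Slo_f]$ which multiplies a homogeneous element by its degree. It extends continuously to the power series ring. If the homogeneous components of $z$ have degree at most $N$, then $E(E-1)\cdots(E-N)z=0$. Each monomial in the $p_i^{[k]}$ is an eigenvector of $E$ with eigenvalue its degree, so only monomials of degree at most $N$ occur in the series. There are finitely many of those, since $\deg p_i^{[k]}=2d_i>0$. Thus $z\in B$.
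\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
The functions $p_i^{[k]}$ on $\J\g$ are $\J G$-invariant. Conversely, for $a\in\g\cong\g^*$, formula \eqref{eq:bracket} shows that $a_{(k)}$ is, up to sign, the action of $at^k\in\g[[t]]$. So it kills every invariant. Proposition~\ref{Pro:center} for $f=0$ now shows that $\C[\J\g]^{\J G}$ is the polynomial ring in the $p_i^{[k]}$, a fact which goes back to \cite{RT}. By the same proposition for $f$, restriction maps this ring isomorphically onto $B=\Zent(A)$. Restriction commutes with $T$, and the operations $a_{(k)}$ vanish on both algebras. This proves the first assertion.

For the second, let $A_n=\C[J_n\Slo_f]$, and let $B_n$ be its subalgebra generated by the $p_i^{[k]}$ with $k\le n$. Write $B^+$ and $B_n^+$ for the parts of positive degree. A positively graded polynomial ring is free over the subalgebra generated by a homogeneous regular sequence. So by Proposition~\ref{Pro:regular}, $A_n$ is free over $B_n$, and any homogeneous lift of a basis of $A_n/B_n^+A_n$ is a $B_n$-basis.

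Choose homogeneous elements $u_\alpha\in A$ whose classes form a basis of $A/B^+A$. By induction on the degree, they generate $A$ over $B$. A $B$-linear relation between them is finite, so for some $n$ it involves only elements $u_\alpha\in A_n$ and coefficients in $B_n$. These $u_\alpha$ are linearly independent modulo $B_n^+A_n\subset B^+A$. Hence they belong to a $B_n$-basis of $A_n$, and the relation is trivial. Therefore $(u_\alpha)$ is a basis of $A$ over $B=\Zent(A)$.
\end{proof}

\end{document}
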